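\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\numberwithin{equation}{section}
\newtheorem{bigthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asmp}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\h}{\mathfrak h}
\newcommand{\Tc}{T_{\mathrm c}}
\newcommand{\Dc}{D_{\mathrm c}}
\newcommand{\bc}{\beta_{\mathrm c}}
\newcommand{\Hs}{\mathcal H_{\mathrm s}}
\newcommand{\Frel}{\mathcal F_{\mathrm{rel}}}
\newcommand{\FB}{F^{\mathrm{BCS}}}
\newcommand{\EGL}{\mathcal E^{\mathrm{GL}}_{D,B}}
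\newcommand{\Emin}{E^{\mathrm{GL}}(D)}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\dP}{\frac{dp}{(2\pi)^3}}

\title{A Short Derivation of Ginzburg--Landau Theory\\ and the BCS Critical Temperature Shift\\ in a Weak Homogeneous Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deuchert, Hainzl and Maier proved that the BCS free energy in a weak homogeneous magnetic field $B$ is given, near the critical temperature, by the Ginzburg--Landau energy, and they computed the shift of the critical temperature. We give a short, self-contained proof of both results. It rests on a convex second order expansion in the square of the Bogoliubov--de Gennes Hamiltonian. The relative error in the lower bound improves from $B^{1/12}$ to $B^{1/4}$, and superconductivity is obtained down to arbitrarily low temperatures.
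\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

\subsection{Introduction}

Superconductivity has two classical descriptions. The macroscopic theory of Ginzburg and Landau (GL) from 1950 works with one complex order parameter \cite{GL}. The microscopic theory of Bardeen, Cooper and Schrieffer (BCS) from 1957 works with a wave function for pairs of fermions \cite{BCS}. Gor'kov \cite{Gor} argued that the first is a limit of the second near the critical temperature.

Frank, Hainzl, Seiringer and Solovej made this a theorem \cite{FHSS1} and found the shift of the critical temperature \cite{FHSS2}, for weak fields with zero flux through the unit cell. A homogeneous field has non-zero flux. Frank, Hainzl and Langmann treated it in the linearized theory \cite{FHL}, and Deuchert, Hainzl and Maier solved the nonlinear problem \cite{DHM1}. The extension to general fields in \cite{DHM2} relies on the a priori bounds of \cite{DHM1}. The recent work \cite{FHO} concerns critical points in the absence of fields.

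The proof in \cite{DHM1} has three long parts. The first expands the energy of certain Gibbs states and, in Sobolev norms, their pair wave function. The second derives a priori bounds from a relative entropy inequality, an extensive commutator computation and a separate analysis of the quartic term. The third compares a low-energy state with a Gibbs state by a further relative entropy estimate.

Here we obtain the upper bound, the lower bound and the a priori bound on the size of the pair wave function from one formula, \eqref{eq:main} below. The pair wave function of a Gibbs state is never expanded, and an elementary estimate on translations takes the place of the commutator computation. No result of the papers above is used in the proof.

\subsection{Gauge-periodic samples}

For $B>0$ let $\A(x)=\frac12Be_3\wedge x$ and $\pi=-i\nabla+\A$. We will often use that $x\cdot\A(y)=-y\cdot\A(x)$. The sample is periodic with respect to the lattice $\Lambda_B=\sqrt{2\pi/B}\,\mathbb Z^3$, whose cell is $Q_B=[0,\sqrt{2\pi/B}]^3$. The magnetic translations
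\[
\tau_\lambda f(x)=e^{ix\cdot\A(\lambda)}f(x+\lambda),\qquad\lambda\in\Lambda_B,
\]
commute with $\pi$ and with each other. Throughout, $\Tr Y=|Q_B|^{-1}\operatorname{tr}(1_{Q_B}Y1_{Q_B})$ is the trace per unit volume.

\subsection{The BCS functional}

A state is an operator
\[
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1-\bar\gamma\end{pmatrix},\qquad0\le\Gamma\le1,
\]
on $L^2(\R^3)\oplus L^2(\R^3)$, where the bar denotes complex conjugation of the kernel. It is \emph{admissible} if it commutes with all $\tau_\lambda\oplus\bar\tau_\lambda$ and $\Tr(1+\pi^2)\gamma<\infty$. The pair wave function $\alpha(x,y)$ is symmetric, and we also write it as $\alpha(X,r)$ with $X=(x+y)/2$ and $r=x-y$.

Fix $\mu\in\R$ and put $\h=\pi^2-\mu$. At temperature $T=1/\beta>0$ the BCS functional is
\[
\mathcal F^{\mathrm{BCS}}_{B,T}(\Gamma)=\Tr\h\gamma+T\Tr\Gamma\ln\Gamma-\fint_{Q_B}dX\int_{\R^3}dr\,V(r)|\alpha(X,r)|^2 .
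\]
The normal state $\Gamma_0$ has $\alpha=0$ and $\gamma=(1+e^{\beta\h})^{-1}$. We set
\[
\Frel(\Gamma)=\mathcal F^{\mathrm{BCS}}_{B,T}(\Gamma)-\mathcal F^{\mathrm{BCS}}_{B,T}(\Gamma_0),\qquad \FB(B,T)=\inf_{\Gamma\text{ admissible}}\Frel(\Gamma).
\]

\begin{asmp}\label{as:V}
The potential $V$ is radial and nonnegative, and $(1+|\cdot|^2)V$ is bounded.
\end{asmp}

\subsection{The translation-invariant BCS functional}

Let $E_p=p^2-\mu$ and $\chi_T(E)=\tanh(E/2T)/E$, and let $K_T$ be the Fourier multiplier with symbol $1/\chi_T(E_p)$. The critical temperature $\Tc=1/\bc$ of the translation-invariant functional is the temperature at which the lowest eigenvalue of $K_T-V$ on even functions vanishes \cite{HHSS}.

\begin{asmp}\label{as:K}
We have $\Tc>0$, and $0$ is the lowest eigenvalue of $K_{\Tc}-V$ on $L^2(\R^3)$ and is simple.
\end{asmp}

The normalized real eigenfunction $\alpha_*$ is then radial. We write $t=V\alpha_*$ and $\hat t(p)=\int e^{-ip\cdot r}t(r)\,dr$.

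\begin{rem}
These are Assumptions 1.3 and 1.5 of \cite{DHM1}, the second written in the form in which it is used there. That paper introduces $K_T-V$ on even functions, but its proof needs the spectral gap on all of $L^2(\R^3)$. Its Lemma~5.4 is applied in Corollary~5.6 to functions that are not even in $r$, the min-max principle in its Appendix~A runs over $L^2(\R^3)$, and it obtains $\Lambda_0>0$ from the odd trial functions $x_i\alpha_*$. If $K_{\Tc}-V$ has an odd eigenfunction with eigenvalue $\le0$, then neither that proof nor ours applies, and we make no claim. Roos \cite{Roos} points out that, without a condition on the odd functions, uniqueness of the critical temperature is open already for $B=0$.
\end{rem}

\subsection{The Ginzburg--Landau functional}

A function $\Psi$ is \emph{gauge-periodic} if $e^{2iX\cdot\A(\lambda)}\Psi(X+\lambda)=\Psi(X)$ for $\lambda\in\Lambda_B$. Such functions form the spaces $L^p_{\mathrm{mag}}$, with $\|\Psi\|_p^p=\fint_{Q_B}|\Psi|^p$. Let $\Pi=-i\nabla+2\A$. The lowest eigenvalue of $\Pi^2$ on $L^2_{\mathrm{mag}}$ is the Landau level $2B$. For $D\in\R$ we define
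\[
\EGL(\Psi)=B^{-2}\bigl(\Lambda_0\|\Pi\Psi\|_2^2-DB\Lambda_2\|\Psi\|_2^2+\Lambda_3\|\Psi\|_4^4\bigr)
\]
and let $\Emin\le0$ be the infimum over all $\Psi$ with $\Psi,\Pi\Psi\in L^2_{\mathrm{mag}}$. The scaling $\Psi(X)=B^{1/2}\psi(B^{1/2}X)$ shows that it is independent of $B$. The coefficients are
\begin{equation}\label{eq:Lambda}
\begin{gathered}
\Lambda_0=\frac{\bc^2}4\int\dP\,\hat t(p)^2\Bigl(g_1(\bc E_p)+\frac23\bc p^2g_2(\bc E_p)\Bigr),\\
\Lambda_2=\frac{\bc}2\int\dP\,\frac{\hat t(p)^2}{\cosh^2(\bc E_p/2)},\qquad
\Lambda_3=\bc^2\int\dP\,\hat t(p)^4\,\frac{g_1(\bc E_p)}{E_p},
\end{gathered}
\end{equation}
where
\[
g_1(x)=-\frac d{dx}\frac{\tanh(x/2)}x,\qquad g_2(x)=\frac{\tanh(x/2)}{2x\cosh^2(x/2)} .
\]
The integrands of $\Lambda_2$ and $\Lambda_3$ are nonnegative, so these are positive. We prove $\Lambda_0>0$ in Proposition~\ref{prop:GL}. Finally, $\Dc=2\Lambda_0/\Lambda_2$.

\subsection{Main results}

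Assumptions \ref{as:V} and \ref{as:K} are in force from now on. The first theorem describes the free energy and its approximate minimizers.

\begin{bigthm}\label{thm:1}
Given $D\in\R$ and $\rho_0\ge0$ there are $C,B_0>0$ with the following properties. For $0<B\le B_0$ and $T=\Tc(1-DB)$,
\begin{equation}\label{eq:energy}
-CB^{1/4}\le B^{-2}\FB(B,T)-\Emin\le CB .
\end{equation}
If $\Gamma$ is admissible with $\Frel(\Gamma)\le B^2(\Emin+\rho)$ and $0\le\rho\le\rho_0$, then for every $\eps\in[B^{1/4},B^{1/12}]$ one can write $\alpha(X,r)=\Psi(X)\alpha_*(r)+\sigma(X,r)$ with
\begin{equation}\label{eq:approx}
\fint_{Q_B}dX\int_{\R^3}dr\,|\sigma(X,r)|^2\le CB^2\eps^{-2},\qquad\EGL(\Psi)\le\Emin+\rho+C\eps .
\end{equation}
\end{bigthm}

The second theorem locates the critical temperature.

\begin{bigthm}\label{thm:2}
There are $C,B_0>0$ such that for $0<B\le B_0$:
\begin{enumerate}[(a)]
\item If $0<T\le\Tc(1-B(\Dc+CB))$, then $\FB(B,T)<0$.
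\item If $T\ge\Tc(1-B(\Dc-CB^{1/4}))$, then $\Frel(\Gamma)>0$ for all admissible $\Gamma\ne\Gamma_0$.
\end{enumerate}
\end{bigthm}

\begin{rems}
\begin{enumerate}[(a)]
\item The choice $\eps=B^{1/12}$ gives \cite[Theorem 1]{DHM1}, including its bound $CB^{11/6}$ for $\sigma$. The lower bound in \eqref{eq:energy} has $B^{1/12}$ there. The constants must depend on an upper bound for $\rho$, because every admissible state satisfies the hypothesis for some $\rho$. In \cite{DHM1} this dependence enters through Theorem~5.1.
\item In \cite[Theorem 2]{DHM1} the errors in (a) and (b) are $CB^{1/2}$ and $CB^{1/12}$, and (a) requires a fixed positive lower bound on $T$. The authors expected this restriction to be technical.
\item The sign of $V$ is essential to our argument. Potentials without a sign are covered by \cite{DHM2}.
\end{enumerate}
\end{rems}

\subsection{Organization of the paper and strategy of proof}

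For a gap function $\Delta$ consider
\begin{equation}\label{eq:H}
H_\Delta=\begin{pmatrix}\h&\Delta\\ \Delta^*&-\bar\h\end{pmatrix},\qquad
H_\Delta^2-H_0^2=\begin{pmatrix}\Delta\Delta^*&\h\Delta-\Delta\bar\h\\ (\h\Delta-\Delta\bar\h)^*&\Delta^*\Delta\end{pmatrix}.
\end{equation}
The free energy of $H_\Delta$ is a convex function of the second matrix. In the GL regime all its entries are of order $B$: the diagonal ones are quadratic in $\Delta$, and the others contain a center-of-mass derivative. Hence a second order expansion in this matrix yields the whole GL functional. By convexity, the expansion at one well-behaved gap function gives a lower bound that holds for every $\Delta$.

Section~\ref{sec:prelim} collects elementary estimates. Section~\ref{sec:trial} states the resulting bounds on the BCS functional and deduces the upper bound and Theorem~\ref{thm:2}~(a). Those bounds are proved in Section~\ref{sec:proofs}. Section~\ref{sec:structure} contains the a priori estimates, and Section~\ref{sec:lower} the lower bound and Theorem~\ref{thm:2}~(b).

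Several ideas come from earlier work. Varying over the gap function is standard in physics, see e.g.\ \cite{Eil}. Concavity in the square of the Hamiltonian was used for lattice models by Kennedy and Lieb \cite{KL} and by Bach, Lieb and Solovej \cite{BLS}, and squared Hamiltonians appear in formal gradient expansions \cite{KKSL}. We take the product formula for $\cosh$, and the estimates in Lemma~\ref{lem:ground}~(b) and (c), from \cite{DHM1}, and reprove the latter. The phase approximation \cite{Nen} entered BCS theory in \cite{FHL}, as did the unitary $U$, the inequality $L\le M$ and the representation of $L$ used below. The momentum cutoff is from \cite{FHSS1}. Recovering an $H^1$ bound from averaged translations is in the spirit of \cite{BBM}.

The constants $c,C>0$ may depend on $V$, $\mu$ and the fixed parameters of a statement, but not on $B\in(0,1]$. Unless stated otherwise, $T$ lies in $I=[\Tc/2,2\Tc]$, and the constants are uniform there.

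\section{Preliminaries}\label{sec:prelim}

\subsection{Schatten classes}

For an operator $Y$ let $\|Y\|_p^p=\Tr(Y^*Y)^{p/2}$, and let $\|Y\|_\infty$ be the operator norm. In the Bloch--Floquet decomposition, $\Tr$ is an average of ordinary traces. It is therefore cyclic and obeys H\"older's inequality. For self-adjoint $Y,Y'$, the trace $\Tr f(Y)g(Y')$ is the integral of $f(x)g(y)$ against a positive measure. Hence a scalar inequality $\sum_if_i(x)g_i(y)\ge0$ implies $\sum_i\Tr f_i(Y)g_i(Y')\ge0$. This is Klein's inequality.

Let $\mathcal H=L^2_{\mathrm{mag}}\otimes L^2(\R^3)$ be the space of kernels $\Delta(X,r)$, which we also regard as operators. Its scalar product is $\Tr\Delta^*\Delta'$. The subspace $\Hs$ of kernels that are even in $r$ is characterized by $\bar\Delta=\Delta^*$. It contains the pair wave function of every admissible state, since $\alpha\alpha^*\le\gamma$. On $\mathcal H$, the symbol $V$ means multiplication by $V(r)$, and $\Psi f$ is the kernel $\Psi(X)f(r)$. A subscript shows on which variable an operator acts, so that $\h_x\Delta=\h\Delta$ and $\h_y\Delta=\Delta\bar\h$.

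\subsection{Gauge-periodic Sobolev spaces}

Define $\|\Psi\|_{(k)}=B^{-(k+1)/2}\|(\Pi^2)^{k/2}\Psi\|_2$. These norms are invariant under the GL scaling, and they increase with $k$ because $\Pi^2\ge2B$. Elliptic regularity and Sobolev's inequality at $B=1$ give, after scaling, for $Z\in\R^3$ and $k\le3$,
\begin{equation}\label{eq:sob}
\begin{gathered}
\|(Z\cdot\Pi)^k\Psi\|_2\le C|Z|^kB^{(k+1)/2}\|\Psi\|_{(k)},\qquad\|\Psi\|_6\le CB^{1/2}\|\Psi\|_{(1)},\\
\|\Psi\|_\infty+B^{-1/2}\|\Pi\Psi\|_6\le CB^{1/2}\|\Psi\|_{(2)}.
\end{gathered}
\end{equation}
The operators
\begin{equation}\label{eq:shift}
e^{iZ\cdot\Pi}\Psi(X)=e^{2iZ\cdot\A(X)}\Psi(X+Z)
\end{equation}
are isometries of each $L^p_{\mathrm{mag}}$, and $\|(e^{iZ\cdot\Pi}-1)\Psi\|_2\le|Z|\,\|\Pi\Psi\|_2$.

\subsection{Phase approximation}

The operator $\Op(f)=\int f(a)e^{-ia\cdot\pi}\,da$ has the kernel $e^{iy\cdot\A(x)}f(x-y)$. Thus $\|\Op(f)\|_\infty\le\|f\|_1$ and $\|\Op(f)\|_2=\|f\|_2$. Moreover,
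\begin{equation}\label{eq:gauge}
\pi_x\,e^{iy\cdot\A(x)}f(x-y)=e^{iy\cdot\A(x)}(\pi f)(x-y).
\end{equation}
For $\zeta\notin\R$ let $G_\zeta(x)=e^{-\sqrt{-\mu-\zeta}\,|x|}/(4\pi|x|)$, so that $\hat G_\zeta(p)=(E_p-\zeta)^{-1}$. As $G_\zeta$ is radial, $\A\cdot\nabla G_\zeta=0$. By \eqref{eq:gauge} this gives $(\h-\zeta)\Op(G_\zeta)=1+\Op(|\A|^2G_\zeta)$, that is,
\begin{equation}\label{eq:phase}
(\h-\zeta)^{-1}=\Op(G_\zeta)-(\h-\zeta)^{-1}\Op(|\A|^2G_\zeta).
\end{equation}
Let $\omega_n=(2n+1)\pi T$. For $k\ge0$ let $R_k=(\h^2+\omega_k^2)^{-1}$, and let $\varrho_k=\omega_k^{-1}\Im G_{i\omega_k}$, whose Fourier transform is $(E_p^2+\omega_k^2)^{-1}$. Since $\Re\sqrt{-\mu-i\omega_n}\ge c|\omega_n|^{1/2}$, we have for all $m\ge0$
\begin{equation}\label{eq:res}
\begin{aligned}
\||\cdot|^mG_{i\omega_n}\|_1&\le C_m|\omega_n|^{-1},&\quad\|(\h-i\omega_n)^{-1}-\Op(G_{i\omega_n})\|_\infty&\le CB^2\omega_n^{-2},\\
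\||\cdot|^m\varrho_k\|_1&\le C_m\omega_k^{-2},&\|R_k-\Op(\varrho_k)\|_\infty&\le CB^2\omega_k^{-3}.
\end{aligned}
\end{equation}
Equation \eqref{eq:phase} also shows that $\Tr R_0=\|(\h-i\omega_0)^{-1}\|_2^2\le C$.

For two particles we have $\pi_x=\frac12\Pi+\tilde\pi$ and $\pi_y=\frac12\Pi-\tilde\pi$, where $\Pi$ acts on $X$ and $\tilde\pi=-i\nabla_r+\frac12\A(r)$. Therefore, on $\mathcal H$,
\begin{equation}\label{eq:two}
\Op(f)_x\Op(f')_y=\iint dZ\,dz\,f\bigl(Z+\tfrac z2\bigr)f'\bigl(Z-\tfrac z2\bigr)\,e^{-iZ\cdot\Pi}\otimes e^{-iz\cdot\tilde\pi},
\end{equation}
and $e^{-iz\cdot\tilde\pi}t(r)=e^{-\frac i2z\cdot\A(r)}t(r-z)$.

\subsection{The ground state $\alpha_*$}

Let $S_T=V^{1/2}K_T^{-1}V^{1/2}$ and $\phi_*=V^{1/2}\alpha_*$, and let $P$ be the orthogonal projection onto $\phi_*$. The operator $S_T$ is compact and depends smoothly on $T$. By the Birman--Schwinger principle, Assumption~\ref{as:K} says that $S_{\Tc}\phi_*=\phi_*$ and that
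\begin{equation}\label{eq:gap}
1-S_{\Tc}\ge\kappa(1-P)\quad\text{for some }\kappa>0 .
\end{equation}

\begin{lem}\label{lem:ground}
\begin{enumerate}[(a)]
\item The function $\alpha_*$ is bounded, and $(1+|\cdot|)^m\alpha_*\in L^1\cap L^2$ for all $m$. The same holds for $t$.
\item $\|(\chi_T(\h)-K_T^{-1})V^{1/2}\|_\infty\le CB$.
\item For $p\in\{2,4,6,\infty\}$ the Schatten norm of $\Psi t$ obeys $\|\Psi t\|_p\le C\|\Psi\|_p$.
\end{enumerate}
\end{lem}

\begin{proof}
The partial fraction expansion
\begin{equation}\label{eq:chi}
\chi_T(E)=4T\sum_{k\ge0}(E^2+\omega_k^2)^{-1}
\end{equation}
and \eqref{eq:res} show that $K_T^{-1}$ is convolution with a function $\varrho$ all of whose moments are finite, and that $\|\chi_T(\h)-\Op(\varrho)\|_\infty\le CB^2$.

(a) The operator $K_{\Tc}^{-1}$ preserves polynomially weighted $L^2$ spaces, and $V$ gains two powers of decay. Iterating $\alpha_*=K_{\Tc}^{-1}V\alpha_*$ gives the decay. The same equation gives $\alpha_*\in H^2\subset L^\infty$.

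(b) The kernel of $(\Op(\varrho)-K_T^{-1})V^{1/2}$ is bounded by $B|x-y||\varrho(x-y)|\,|y|V^{1/2}(y)$, and $|y|V^{1/2}(y)$ is bounded.

(c) For $p=\infty$ use Schur's test. For $p=2m$ and $\Delta=\Psi t$, consider the kernel at $(x,x-z)$ of the product $\Delta\Delta^*\Delta\cdots$ of $m$ factors. By Minkowski's and H\"older's inequalities, its $L^2$ norm in $x$ is at most $\|\Psi\|_p^m$ times the $m$-fold convolution of $|t|$ at $z$. This convolution is square integrable.
\end{proof}

\section{Trial States and their BCS Energy}\label{sec:trial}

\subsection{Bounds on the BCS functional}

The definitions in this subsection apply to all $T>0$. Let
\[
L_T(E,E')=\frac{\tanh(E/2T)+\tanh(E'/2T)}{E+E'}=2T\sum_{n\in\mathbb Z}\frac1{(E-i\omega_n)(E'+i\omega_n)} .
\]
Combining the terms with $\pm\omega_k$ and using \eqref{eq:chi}, we find
\begin{equation}\label{eq:ML}
\frac{\chi_T(E)+\chi_T(E')}2-L_T(E,E')=2T\sum_{k\ge0}\frac{(E-E')^2}{(E^2+\omega_k^2)(E'^2+\omega_k^2)} .
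\end{equation}
The operators $L=L_T(\h_x,\h_y)$ and $M=\frac12(\chi_T(\h_x)+\chi_T(\h_y))$ preserve $\Hs$ and satisfy $0\le L\le M\le1/(2T)$. We define
\begin{gather*}
\N(\Delta)=\frac T2\sum_{k\ge0}\Tr(R_k\Delta\Delta^*)^2,\\
\Q(\alpha)=\langle\alpha,(V-VMV)\alpha\rangle,\qquad\G(\alpha)=\langle\alpha,(V-VLV)\alpha\rangle+\N(2V\alpha).
\end{gather*}
Note that $\G\ge\Q$. The following proposition is all that we need to know about the BCS functional.

\begin{prop}\label{prop:BCS}
Let $T>0$, let $\Gamma$ be admissible, and let $\alpha_0\in\Hs$ satisfy $\|V\alpha_0\|_\infty\le T/4$. Put $\sigma=\alpha-\alpha_0$ and $\mathcal R=CT^{-2}\|V\alpha_0\|_\infty^2(\G-\Q)(\alpha_0)$. Then, with universal constants in (a) and (b):
\begin{enumerate}[(a)]
\item $\FB(B,T)\le\G(\alpha_0)+\mathcal R$.
\item $\Frel(\Gamma)\ge\G(\alpha_0)-\mathcal R+2\Re\langle\sigma,(V-VLV)\alpha_0\rangle+\Q(\sigma)-CT^{-3}\|V\alpha_0\|_6^3\|V\sigma\|_2$.
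\item $\Frel(\Gamma)\ge\Q(\alpha)+2T\|\alpha-MV\alpha\|_2^2$. If $\alpha=0$ and $\Frel(\Gamma)=0$, then $\Gamma=\Gamma_0$.
\item $\Frel(\Gamma)\ge\Q(\alpha)+4Ts\|R_0V\alpha\|_2^2-Cs^2$ for $T\in I$ and $0\le s\le\omega_0^2/2$.
\end{enumerate}
\end{prop}

The form $\Q$ reduces to a one-particle problem. Let $U=e^{ir\cdot\Pi/2}$, a unitary operator on $\mathcal H$ that commutes with $V$. By \eqref{eq:shift}, $\alpha(x,y)=e^{iy\cdot\A(x)}(U\alpha)(y,x-y)$. So \eqref{eq:gauge} gives
\begin{equation}\label{eq:U}
U\h_xU^*=\h_r .
\end{equation}
On $\Hs$ the two summands of $M$ have the same expectation. Hence \eqref{eq:U} and Lemma~\ref{lem:ground}~(b) imply, for $\alpha\in\Hs$, $\phi=V^{1/2}\alpha$ and $T\in I$,
\begin{equation}\label{eq:Q1}
\Q(\alpha)\ge\langle U\phi,(1-S_T)U\phi\rangle-CB\|\phi\|_2^2 .
\end{equation}
Here and below $S_T$ and $P$ act on $r$. If $|T-\Tc|\le CB$, then \eqref{eq:gap} yields
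\begin{equation}\label{eq:Q2}
\Q(\alpha)\ge\kappa\|(1-P)U\phi\|_2^2-CB\|\alpha\|_2^2 .
\end{equation}

\subsection{Calculation of the Ginzburg--Landau energy}

Let $\lambda(T)=\langle t,K_T^{-1}t\rangle$. Define $\Lambda_0(T)$ and $\Lambda_3(T)$ by \eqref{eq:Lambda} with $\beta$ in place of $\bc$ and the same $t$. These three functions are smooth on $I$, and
\begin{equation}\label{eq:lambda}
\lambda(\Tc)=\langle\alpha_*,V\alpha_*\rangle,\qquad\lambda'<0,\qquad\Tc\lambda'(\Tc)=-\Lambda_2 .
\end{equation}

\begin{prop}\label{prop:GL}
We have $\Lambda_0>0$. For $T\in I$ and gauge-periodic $\Phi,\Psi$:
\begin{enumerate}[(a)]
\item $\|L(\Psi t)-\Psi K_T^{-1}t\|_2\le C\|\Pi^2\Psi\|_2$.
\item $|\langle\Phi t,L(\Psi t)\rangle-\langle\Phi,(\lambda(T)-\Lambda_0(T)\Pi^2)\Psi\rangle|\le CB^3\|\Phi\|_{(1)}\|\Psi\|_{(3)}$.
\item $|\N(2\Psi t)-\Lambda_3(T)\|\Psi\|_4^4|\le CB^3\|\Psi\|_{(1)}^3\|\Psi\|_{(2)}$.
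\end{enumerate}
\end{prop}

For $T=\Tc(1-DB)$ with $D$ bounded, parts (b) and (c) and \eqref{eq:lambda} combine to
\begin{equation}\label{eq:G}
|\G(\Psi\alpha_*)-B^2\EGL(\Psi)|\le CB^3\bigl(\|\Psi\|_{(1)}\|\Psi\|_{(3)}+\|\Psi\|_{(1)}^3\|\Psi\|_{(2)}\bigr).
\end{equation}

\subsection{The upper bound in \eqref{eq:energy} and proof of Theorem~\ref{thm:2}~(a)}

\begin{proof}[Proof of the upper bound]
At $B=1$ the GL functional has a minimizer by the direct method, and it is smooth by elliptic regularity. Let $\Psi$ be its rescaling, so that $\|\Psi\|_{(3)}\le C$, and let $\alpha_0=\Psi\alpha_*$. Lemma~\ref{lem:ground}~(c) and \eqref{eq:sob} give $\|V\alpha_0\|_\infty\le CB^{1/2}$. By \eqref{eq:G}, $\G(\alpha_0)=B^2\Emin+O(B^3)$. By \eqref{eq:Q2}, $\Q(\alpha_0)\ge-CB^2$. Thus $\mathcal R\le CB^3$, and Proposition~\ref{prop:BCS}~(a) gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}~(a)]
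Choose $\Psi$ with $\Pi^2\Psi=2B\Psi$ and $\|\Psi\|_2=1$. We apply Proposition~\ref{prop:BCS}~(a) to $\alpha_0=s\Psi\alpha_*$. Its right side is $s^2(\lambda(\Tc)-\langle\Psi t,L(\Psi t)\rangle)+O(s^4)$ as $s\to0$. It therefore suffices to show that
\begin{equation}\label{eq:unstable}
\langle\Psi t,L(\Psi t)\rangle>\lambda(\Tc).
\end{equation}

For $T\in I$, Proposition~\ref{prop:GL}~(b) bounds the left side from below by $\lambda(T)-2B\Lambda_0(T)-CB^2$. For small $B$ this is decreasing in $T$. At $T=\Tc(1-B(\Dc+C'B))$ it exceeds $\lambda(\Tc)$, by \eqref{eq:lambda}, provided $C'$ is large and then $B$ is small. This settles the range $T\ge\Tc/2$.

For $T\le\Tc/2$ we have $L_T\ge f$, where $f(E,E')=L_{\Tc/2}(E,E')\,1_{\{EE'>0\}}$ is nonnegative and lower semicontinuous. Let $\nu_B$ be the joint spectral measure of $(\h_x,\h_y)$ in the vector $\Psi t$. By \eqref{eq:phase}, \eqref{eq:two} and $\|\Pi\Psi\|_2^2=2B$, dominated convergence gives
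\[
\lim_{B\to0}\int\frac{d\nu_B(E,E')}{(E-\zeta)(E'-\zeta')}=\int\dP\,\frac{\hat t(p)^2}{(E_p-\zeta)(E_p-\zeta')},\qquad\zeta,\zeta'\notin\R .
\]
These products of resolvents span a dense subspace of $C_0(\R^2)$. Consequently
\[
\liminf_{B\to0}\int f\,d\nu_B\ge\int\dP\,\hat t(p)^2f(E_p,E_p)=\lambda(\Tc/2)>\lambda(\Tc).
\]
This proves \eqref{eq:unstable} for small $B$, uniformly in $0<T\le\Tc/2$.
\end{proof}

\section{Proofs of the Results in Section \ref{sec:trial}}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:BCS}}

\emph{Step 1: The Gibbs variational principle.} Let $P_N=1_{\{\h\le N\}}$, which has finite trace because $\Tr(1+\h^2)^{-1}<\infty$. We call $\Delta\in\Hs$ \emph{regular} if it is a bounded operator and $\Delta=P_N\Delta\bar P_N$ for some $N$. Bounded kernels with compact support in $r$ define bounded operators, and $P_N\Delta\bar P_N\to\Delta$ in $\mathcal H$. So regular elements are dense in $\Hs$. If $\Delta\in\Hs$ is bounded, these compressions have norm at most $\|\Delta\|_\infty$, and hence also converge in $\|\cdot\|_4$ and $\|\cdot\|_6$.

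Let $\Delta$ be regular, take $H_\Delta$ from \eqref{eq:H}, and set $\Gamma_\Delta=(1+e^{\beta H_\Delta})^{-1}$. The antiunitary map $(f,g)\mapsto(\bar g,-\bar f)$ turns $H_\Delta$ into $-H_\Delta$, so $\Gamma_\Delta$ is a state. It is admissible, since $H_\Delta$ differs from $H_0$ only on the range of $P_N\oplus\bar P_N$. Define
\[
\Omega(\Delta)=-\frac T2\Tr\bigl[\ln\cosh(\beta H_\Delta/2)-\ln\cosh(\beta H_0/2)\bigr].
\]
We claim that for all admissible $\Gamma$
\begin{equation}\label{eq:Gibbs}
\Frel(\Gamma)\ge\Omega(\Delta)-\Re\langle\Delta,\alpha\rangle-\langle\alpha,V\alpha\rangle,
\end{equation}
with equality if and only if $\Gamma=\Gamma_\Delta$.

Let $\varphi(x)=-x\ln x-(1-x)\ln(1-x)$. The same antiunitary map turns $\Gamma$ into $1-\Gamma$, so $\Tr\Gamma\ln\Gamma=-\frac12\Tr\varphi(\Gamma)$. On $\R\times[0,1]$ the function
\[
E_+x+E_-(1-x)+T\ln(1+e^{-\beta|E|})-T\varphi(x)=Ex+T\ln\bigl(2\cosh\tfrac{\beta E}2\bigr)-\tfrac E2-T\varphi(x)
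\]
is nonnegative and vanishes only for $x=(1+e^{\beta E})^{-1}$. Insert $H_\Delta$ for $E$ and $\Gamma$ for $x$ on the left, and call the trace $\mathcal I_\Delta(\Gamma)$. The first three terms have finite trace by admissibility, and they dominate the last. By Klein's inequality $\mathcal I_\Delta(\Gamma)\ge0$, with equality exactly for $\Gamma=\Gamma_\Delta$.

Now $\mathcal I_0(\Gamma)$ equals $2\Tr\h\gamma-T\Tr\varphi(\Gamma)$ up to a constant, and it vanishes at $\Gamma_0$. Thus $\mathcal I_0(\Gamma)=2\Frel(\Gamma)+2\langle\alpha,V\alpha\rangle$. The difference $\mathcal I_\Delta-\mathcal I_0$ is a trace over the range of $P_N\oplus\bar P_N$. By the second form of the scalar function it equals $2\Re\langle\Delta,\alpha\rangle-2\Omega(\Delta)$. This proves \eqref{eq:Gibbs}.

\medskip
\emph{Step 2: Expansion in the square of the Hamiltonian.} We work on the range of $P_N\oplus\bar P_N$, where $H_\Delta$ is bounded and the identity has finite trace. Put
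\[
W_k(\Delta)=(H_0^2+\omega_k^2)^{-1/2}(H_\Delta^2-H_0^2)(H_0^2+\omega_k^2)^{-1/2}>-1 .
\]
The product formula $\cosh(\beta E/2)=\prod_{k\ge0}(1+E^2/\omega_k^2)$ and the multiplicativity of determinants in each Bloch--Floquet fiber give $\Omega(\Delta)=-\frac T2\sum_k\Tr\ln(1+W_k(\Delta))$. By \eqref{eq:H} and \eqref{eq:chi}, $\frac T2\sum_k\Tr W_k(\Delta)=\frac14\langle\Delta,M\Delta\rangle$. With $\theta(x)=x-\ln(1+x)\ge0$ we arrive at
\begin{equation}\label{eq:main}
\boxed{\ \Omega(\Delta)=-\frac14\langle\Delta,M\Delta\rangle+\frac T2\sum_{k\ge0}\Tr\theta(W_k(\Delta)).\ }
\end{equation}

We need three facts about the last term. First, for $x>-1$ and $y<1$ we have $\theta(x)+\theta(-y)-xy=\theta(x-y-xy)\ge0$. Klein's inequality turns this into
\begin{equation}\label{eq:Young}
\Tr\theta(W)\ge\Tr WY-\Tr\theta(-Y)\qquad(W>-1,\ Y<1).
\end{equation}

Second, let $\Delta_0$ be regular too. The off-diagonal entry of $W_k(\Delta)$ is $R_k^{1/2}((\h_x-\h_y)\Delta)\bar R_k^{1/2}$, and the two diagonal entries are complex conjugates of each other. So \eqref{eq:ML} gives
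\begin{equation}\label{eq:WW}
\frac T2\sum_k\Tr W_k(\Delta)W_k(\Delta_0)=\frac12\Re\langle\Delta,(M-L)\Delta_0\rangle+T\sum_k\Tr R_k\Delta\Delta^*R_k\Delta_0\Delta_0^* .
\end{equation}
In particular,
\[
\frac T4\sum_k\Tr W_k(\Delta_0)^2=\J(\Delta_0):=\frac14\langle\Delta_0,(M-L)\Delta_0\rangle+\N(\Delta_0).
\]
Note that $\J(-2V\alpha_0)=(\G-\Q)(\alpha_0)$.

Third, suppose that $\|\Delta_0\|_\infty\le T/2$, and put $\delta=\|\Delta_0\|_\infty/\omega_0\le1/(2\pi)$. The diagonal part $W_{\mathrm d}$ and the off-diagonal part $W_{\mathrm o}$ of $W=W_k(\Delta_0)$ have norms at most $\delta^2$ and $2\delta$. Hence $\|W\|_\infty\le3\delta<1/2$. Moreover,
\[
|\Tr W^3|=|\Tr W_{\mathrm d}^3+3\Tr W_{\mathrm d}W_{\mathrm o}^2|\le3\delta^2\Tr W^2,\qquad\Tr W^4\le9\delta^2\Tr W^2 .
\]
Since $|\theta(x)-x^2/2+x^3/3|\le x^4/2$ for $|x|\le1/2$, we obtain for both signs
\begin{equation}\label{eq:Taylor}
\Bigl|\frac T2\sum_k\Tr\theta(\pm W_k(\Delta_0))-\J(\Delta_0)\Bigr|\le CT^{-2}\|\Delta_0\|_\infty^2\J(\Delta_0).
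\end{equation}

\medskip
\emph{Step 3: Conclusion.} (a) Let $\Delta_N=P_N(-2V\alpha_0)\bar P_N$. The pair wave function $\alpha_N$ of $\Gamma_{\Delta_N}$ satisfies $\alpha_N=P_N\alpha_N\bar P_N$, so $\langle\Delta_N,\alpha_N\rangle=-2\langle V\alpha_0,\alpha_N\rangle$. The equality case of \eqref{eq:Gibbs} reads
\[
\Frel(\Gamma_{\Delta_N})=\Omega(\Delta_N)+\langle\alpha_0,V\alpha_0\rangle-\|V^{1/2}(\alpha_N-\alpha_0)\|_2^2 .
\]
Drop the last term, use \eqref{eq:main} and \eqref{eq:Taylor}, and let $N\to\infty$.

(b) Let $\Delta=\Delta_0+\eta$ and $\Delta_0$ be regular, with $\|\Delta_0\|_\infty\le T/2$. In \eqref{eq:main} we use \eqref{eq:Young} with $Y=W_k(\Delta_0)$, and then \eqref{eq:WW} and \eqref{eq:Taylor}. Because $\eta\eta^*\ge0$ and $R_k\Delta_0\Delta_0^*R_k\ge0$, H\"older's inequality gives
\[
\Tr R_k\Delta\Delta^*R_k\Delta_0\Delta_0^*\ge\Tr(R_k\Delta_0\Delta_0^*)^2-2\omega_k^{-4}\|\Delta_0\|_6^3\|\eta\|_2 .
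\]
Collecting terms, we find
\begin{align*}
\Omega(\Delta)\ge{}&-\tfrac14\langle\Delta_0,L\Delta_0\rangle+\N(\Delta_0)-\tfrac12\Re\langle\eta,L\Delta_0\rangle-\tfrac14\langle\eta,M\eta\rangle\\
&-CT^{-2}\|\Delta_0\|_\infty^2\J(\Delta_0)-CT^{-3}\|\Delta_0\|_6^3\|\eta\|_2 .
\end{align*}
Insert this into \eqref{eq:Gibbs}. Then let $\Delta_0$ run through the compressions of $-2V\alpha_0$, and let $\Delta\to-2V\alpha$ in $\Hs$. The last two terms of \eqref{eq:Gibbs} converge to $\langle\alpha,V\alpha\rangle$, and (b) follows.

(c) Since $\theta\ge0$, \eqref{eq:Gibbs} and \eqref{eq:main} give
\[
\Frel(\Gamma)\ge-\tfrac14\langle\Delta,M\Delta\rangle-\Re\langle\Delta,\alpha\rangle-\langle\alpha,V\alpha\rangle,
\]
by density for all $\Delta\in\Hs$. Let $v=\alpha-MV\alpha$ and $\Delta=-2V\alpha-4Tv$. The right side becomes $\Q(\alpha)+4T\|v\|_2^2-4T^2\langle v,Mv\rangle$, and $M\le1/(2T)$ gives the inequality. The second statement is the equality case of \eqref{eq:Gibbs} for $\Delta=0$.

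(d) In \eqref{eq:main} keep only the term $k=0$ of the sum, and use \eqref{eq:Young} with $Y=s(H_0^2+\omega_0^2)^{-1}\le1/2$. We have $\Tr W_0(\Delta)Y=2s\|R_0\Delta\|_2^2$ and $\Tr\theta(-Y)\le\Tr Y^2\le Cs^2$. Insert this into \eqref{eq:Gibbs} and let $\Delta\to-2V\alpha$. \qed

\subsection{Proof of Proposition \ref{prop:GL}}

\emph{The quadratic terms.} Put
\[
k(Z,z)=2T\sum_{n\in\mathbb Z}G_{i\omega_n}\bigl(Z+\tfrac z2\bigr)G_{-i\omega_n}\bigl(Z-\tfrac z2\bigr).
\]
This function is even in $Z$ and in $z$ separately. All its moments are finite by \eqref{eq:res}, and its Fourier transform at $(q,p)$ is $L_T(E_{p+q/2},E_{p-q/2})$. By \eqref{eq:res} and \eqref{eq:two},
\begin{equation}\label{eq:L}
L=\iint dZ\,dz\,k(Z,z)\cos(Z\cdot\Pi)\otimes\cos(z\cdot\tilde\pi)+O(B^2)
\end{equation}
in operator norm.

Apply \eqref{eq:L} to $\Psi t$. Replacing $\cos(Z\cdot\Pi)\Psi$ by $\Psi$ costs at most $C|Z|^2\|\Pi^2\Psi\|_2$, and replacing $e^{\mp iz\cdot\tilde\pi}t$ by $t(\cdot\mp z)$ costs at most $CB|z|$. What remains is $\Psi K_T^{-1}t$. As $2B\|\Psi\|_2\le\|\Pi^2\Psi\|_2$, this proves (a).

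Since $t$ is real and even,
\[
\langle t,\cos(z\cdot\tilde\pi)t\rangle=\int dr\,t(r)t(r-z)\cos\bigl(\tfrac12z\cdot\A(r)\bigr)=(t*t)(z)+O(B^2|z|^2).
\]
With $\ell(Z)=\int k(Z,z)(t*t)(z)\,dz$ we therefore have
\begin{equation}\label{eq:ell}
\langle\Phi t,L(\Psi t)\rangle=\int dZ\,\ell(Z)\langle\Phi,\cos(Z\cdot\Pi)\Psi\rangle+O\bigl(B^2\|\Phi\|_2\|\Psi\|_2\bigr).
\end{equation}
The moments of $\ell$ can be read off from $\hat\ell(q)=\int\dP\,\hat t(p)^2L_T(E_{p+q/2},E_{p-q/2})$. We use
\[
L_T(s+d,s-d)=\chi_T(s)\,\frac{1+\cosh\beta s}{\cosh\beta d+\cosh\beta s}
\]
with $s=E_p+q^2/4$ and $d=p\cdot q$, and expand in $q$:
\[
L_T(E_{p+q/2},E_{p-q/2})=\chi_T(E_p)-\frac{\beta^2}4q^2g_1(\beta E_p)-\frac{\beta^3}2(p\cdot q)^2g_2(\beta E_p)+O(|q|^4).
\]
The error is uniform in $p$, by the moment bounds on $k$. Since $t$ is radial, $\hat\ell(q)=\lambda(T)-\Lambda_0(T)q^2+O(|q|^4)$. This means that $\int\ell=\lambda(T)$ and $\int\ell(Z)Z_iZ_j\,dZ=2\Lambda_0(T)\delta_{ij}$.

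Now expand the cosine in \eqref{eq:ell} to second order. As $|\cos x-1+x^2/2|\le x^4$, the spectral theorem and \eqref{eq:sob} bound the remainder by
\[
\|(Z\cdot\Pi)\Phi\|_2\|(Z\cdot\Pi)^3\Psi\|_2\le C|Z|^4B^3\|\Phi\|_{(1)}\|\Psi\|_{(3)} .
\]
This proves (b).

To see that $\Lambda_0>0$, let $T=\Tc$. From $S_{\Tc}\le1$ we get
\[
\int\dP\,\hat t(p)^2\chi_{\Tc}(E_{p\pm q/2})=\langle e^{\pm iq\cdot r/2}\phi_*,S_{\Tc}e^{\pm iq\cdot r/2}\phi_*\rangle\le\|\phi_*\|_2^2=\hat\ell(0).
\]
The term $k=0$ in \eqref{eq:ML}, where $E-E'=2p\cdot q$, then shows that $\hat\ell(0)-\hat\ell(q)\ge cq^2$ for small $q$.

\medskip
\emph{The quartic term.} Let $\Delta=\Psi t$, so that $\N(2\Psi t)=8T\sum_k\Tr(R_k\Delta\Delta^*)^2$. By \eqref{eq:res} and Lemma~\ref{lem:ground}~(c), replacing each $R_k$ by $\Op(\varrho_k)$ changes this by at most $CB^2\|\Psi\|_4^4$.

We write the resulting trace as an integral of six kernels over points $X+u_1,\dots,X+u_6$, with $u_1=0$ and $u=(u_2,\dots,u_6)$. Let $Z_1,\dots,Z_4$ be the midpoints of $(u_2,u_3)$, $(u_3,u_4)$, $(u_5,u_6)$ and $(u_6,u_1)$. By \eqref{eq:shift}, $\Psi(X+Z)=e^{-2iZ\cdot\A(X)}\Psi_Z(X)$ with $\Psi_Z=e^{iZ\cdot\Pi}\Psi$. The phases that depend on $X$ add up to
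\[
\bigl[(u_2-u_1)+(u_5-u_4)-2(Z_1-Z_2+Z_3-Z_4)\bigr]\cdot\A(X)=0 .
\]
Hence
\[
\Tr(\Op(\varrho_k)\Delta\Delta^*)^2=\int du\,w_k(u)\,e^{iu_5\cdot\A(u_4)}F(u),\qquad F(u)=\fint_{Q_B}\Psi_{Z_1}\overline{\Psi_{Z_2}}\Psi_{Z_3}\overline{\Psi_{Z_4}},
\]
where
\[
w_k(u)=\varrho_k(u_1-u_2)\,t(u_2-u_3)\,t(u_3-u_4)\,\varrho_k(u_4-u_5)\,t(u_5-u_6)\,t(u_6-u_1).
\]
The weight $w_k$ is even. Young's inequality, with two factors $t$ in weighted $L^2$ and the other factors in weighted $L^1$, gives $\int|w_k|(1+|u|^2)\,du\le C\omega_k^{-4}$.

We have $|F|\le F(0)=\|\Psi\|_4^4\le CB^2\|\Psi\|_{(1)}^4$, and the phase differs from $1$ by at most $B|u|^2$. So the phase may be dropped. Next, H\"older's inequality and \eqref{eq:sob} give
\[
\Bigl|\frac{d^2}{ds^2}F(su)\Bigr|\le C|u|^2\bigl(\|\Pi^2\Psi\|_2\|\Psi\|_6^3+\|\Pi\Psi\|_2\|\Pi\Psi\|_6\|\Psi\|_6^2\bigr)\le C|u|^2B^3\|\Psi\|_{(1)}^3\|\Psi\|_{(2)} .
\]
The linear term in the Taylor expansion of $F$ integrates to zero against $w_k$. So $F(u)$ may be replaced by $F(0)$ as well, within the error allowed in (c). Finally,
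\[
8T\sum_k\int w_k\,du=\int\dP\,\hat t(p)^4\sum_{k\ge0}\frac{8T}{(E_p^2+\omega_k^2)^2}=\Lambda_3(T),
\]
as one sees by differentiating \eqref{eq:chi}. This proves (c). \qed

\section{The Structure of Low-Energy States}\label{sec:structure}

The a priori bounds are stated in terms of the number $b\ge0$ defined by
\[
b^2=B^{-1}\|\alpha\|_2^2+B^{-2}\max\{\Frel(\Gamma),0\}.
\]
For Theorem~\ref{thm:1} we only need that $b$ is bounded. For Theorem~\ref{thm:2}~(b) it matters that the errors vanish with $b$.

\begin{thm}\label{thm:structure}
Given $D_0,\rho_0\ge0$ there are $C,B_0>0$ with the following property. Let $B\le B_0$ and $T=\Tc(1-DB)$ with $|D|\le D_0$, and let $\Gamma$ be admissible with $\Frel(\Gamma)\le\rho_0B^2$. Then $b\le C$, and
\[
\alpha=\Phi\alpha_*+\xi\qquad\text{with}\qquad\|\Pi\Phi\|_2+\|\xi\|_2\le CBb .
\]
\end{thm}

\begin{proof}
Let $\phi=V^{1/2}\alpha$. Proposition~\ref{prop:BCS}~(c) and \eqref{eq:Q2} give
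\begin{equation}\label{eq:apriori}
\|(1-P)U\phi\|_2+\|\alpha-MV\alpha\|_2\le CBb .
\end{equation}

\emph{Step 1: The size of $\alpha$.} To prove $b\le C$ we may assume that $\|\alpha\|_2^2\ge B$. Then $Bb\le CB^{1/2}\|\alpha\|_2$, so \eqref{eq:apriori} gives $\|\alpha\|_2\le2\|MV\alpha\|_2$ for small $B$. By symmetry and $\chi_T(\h)^2\le CR_0$,
\[
\|MV\alpha\|_2^2\le\|\chi_T(\h_x)V\alpha\|_2^2\le C\langle V\alpha,R_0V\alpha\rangle\le C\|\alpha\|_2\|R_0V\alpha\|_2 .
\]
Thus $\|R_0V\alpha\|_2\ge c\|\alpha\|_2$. Proposition~\ref{prop:BCS}~(d) and \eqref{eq:Q2} now yield
\[
\rho_0B^2\ge(cs-CB)\|\alpha\|_2^2-Cs^2 .
\]
Taking for $s$ a large multiple of $B$, we obtain $\|\alpha\|_2^2\le CB$.

\medskip
\emph{Step 2: Symmetry implies regularity.} By \eqref{eq:apriori}, $U\phi=\Phi_1\phi_*+\xi_1$ with $\|\xi_1\|_2\le CBb$ and $\|\Phi_1\|_2\le C\|\alpha\|_2\le Cb$. The reflection $r\mapsto-r$ fixes $\phi$ and $\Phi_1\phi_*$, and it exchanges $U$ and $U^*$. So $\phi$ is within distance $\|\xi_1\|_2$ of both $U^*(\Phi_1\phi_*)$ and $U(\Phi_1\phi_*)$. With $w=\phi_*^2$ and $m(z)=\|(e^{iz\cdot\Pi}-1)\Phi_1\|_2$, this says that
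\begin{equation}\label{eq:average}
\int w(r)m(r)^2\,dr=\|(U-U^*)(\Phi_1\phi_*)\|_2^2\le CB^2b^2 .
\end{equation}
From \eqref{eq:shift} we get $e^{ia\cdot\Pi}e^{ia'\cdot\Pi}=e^{2ia'\cdot\A(a)}e^{i(a+a')\cdot\Pi}$, and hence
\[
m(z)\le m(a)+m(z-a)+B|a|\,|z-a|\,\|\Phi_1\|_2 .
\]
We multiply by $w(a)w(z-a)$ and integrate over $a$. Since $w$ is bounded and has finite moments, \eqref{eq:average} gives $(w*w)(z)\,m(z)\le CBb$. The function $w*w$ is continuous and positive at the origin. Therefore $m(z)\le CBb$ on a fixed ball around $0$.

Let $j$ be a smooth even function with integral $1$ that is supported in this ball, and define
\[
\Phi=\int j(z)e^{iz\cdot\Pi}\Phi_1\,dz .
\]
Then $\|\Phi-\Phi_1\|_2\le CBb$. By \eqref{eq:shift}, $\Pi e^{iz\cdot\Pi}=(-i\nabla_z-2\A(z))e^{iz\cdot\Pi}$. We integrate by parts and use that $i\nabla j-2\A j$ is odd, which gives
\[
\Pi\Phi=\int(i\nabla j-2\A j)(z)\,(e^{iz\cdot\Pi}-1)\Phi_1\,dz .
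\]
Hence $\|\Pi\Phi\|_2\le CBb$.

\medskip
\emph{Step 3: Return to $\alpha$.} Write $\approx$ for equality up to an error of norm at most $CBb$. Lemma~\ref{lem:ground}~(b) and $|T-\Tc|\le CB$ give $\|\chi_T(\h)t-\alpha_*\|_2\le CB$. With \eqref{eq:U} we find
\[
\chi_T(\h_x)V\alpha=U^*\chi_T(\h_r)V^{1/2}U\phi\approx U^*(\Phi_1\alpha_*)\approx U^*(\Phi\alpha_*)\approx\Phi\alpha_* .
\]
The last step uses $\|(U^*-1)(\Phi\alpha_*)\|_2\le\||\cdot|\alpha_*\|_2\|\Pi\Phi\|_2$. By reflection the same holds for $\chi_T(\h_y)V\alpha$. In view of \eqref{eq:apriori}, $\alpha\approx MV\alpha\approx\Phi\alpha_*$.
\end{proof}

\section{The Lower Bound in \eqref{eq:energy} and Proof of Theorem \ref{thm:2}~(b)}\label{sec:lower}

\subsection{The BCS energy of low-energy states}

\begin{prop}\label{prop:lower}
In the situation of Theorem~\ref{thm:structure}, for small $B$ and every $\eps\in[B^{1/4},B^{1/12}]$ there is a smooth gauge-periodic $\Psi$ with
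\[
\|\alpha-\Psi\alpha_*\|_2\le CB\eps^{-1}b,\qquad\Frel(\Gamma)\ge B^2\bigl(\EGL(\Psi)-C\eps b^2\bigr).
\]
\end{prop}

\begin{proof}
Take $\Phi$ and $\xi$ from Theorem~\ref{thm:structure} and put
\[
\Psi=1_{[0,\eps^2]}(\Pi^2)\Phi,\qquad\Phi'=\Phi-\Psi,\qquad\alpha_0=\Psi\alpha_*,\qquad\sigma=\Phi'\alpha_*+\xi .
\]
The bound on $\|\Pi\Phi\|_2$ implies
\[
\|\Phi'\|_{(1)}\le Cb,\qquad\|\Psi\|_{(k)}\le C(\eps B^{-1/2})^{k-1}b\quad(k=1,2,3),\qquad\|\sigma\|_2\le CB\eps^{-1}b .
\]
By Lemma~\ref{lem:ground}~(c) and \eqref{eq:sob}, $\|V\alpha_0\|_\infty\le C\eps$ and $\|V\alpha_0\|_6\le CB^{1/2}b$. So Proposition~\ref{prop:BCS}~(b) applies. We estimate its terms in turn, using $b\le C$.

By \eqref{eq:G}, $\G(\alpha_0)$ differs from $B^2\EGL(\Psi)$ by at most $CB^2\eps b^2$. In particular $\G(\alpha_0)\le CB^2b^2$. Together with \eqref{eq:Q2} this gives $\mathcal R\le CB^2\eps^2b^2$.

The function $\Phi'$ is orthogonal to $\Psi$ and to $\Pi^2\Psi$. Hence Proposition~\ref{prop:GL}~(b) gives
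\[
|\langle\Phi'\alpha_*,(V-VLV)\alpha_0\rangle|\le CB^3\|\Phi'\|_{(1)}\|\Psi\|_{(3)}\le CB^2\eps^2b^2 .
\]
Proposition~\ref{prop:GL}~(a) and $\|K_T^{-1}t-\alpha_*\|_2\le CB$ give
\[
|\langle\xi,(V-VLV)\alpha_0\rangle|\le C\|\xi\|_2\|\Pi^2\Psi\|_2\le CB^2\eps b^2 .
\]
Finally, $\Q(\sigma)\ge-CB^3\eps^{-2}b^2$ by \eqref{eq:Q2}, and $\|V\alpha_0\|_6^3\|V\sigma\|_2\le CB^{5/2}\eps^{-1}b^2$. For $\eps\ge B^{1/4}$ each of these errors is at most $CB^2\eps b^2$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The upper bound was shown in Section~\ref{sec:trial}. Since $\Frel(\Gamma_0)=0$, the infimum defining $\FB$ may be restricted to states with $\Frel(\Gamma)\le0$. For these, Proposition~\ref{prop:lower} with $\eps=B^{1/4}$ gives the lower bound in \eqref{eq:energy}. A state as in the second part of the theorem has $\Frel(\Gamma)\le\rho_0B^2$, because $\Emin\le0$. So \eqref{eq:approx} also follows from Proposition~\ref{prop:lower} and $b\le C$.
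\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}~(b)]
Suppose that $\Frel(\Gamma)\le0$. By Proposition~\ref{prop:BCS}~(c) it suffices to show that $\alpha=0$.

The largest eigenvalue of $S_T$ is simple at $\Tc$. By first order perturbation theory its derivative there is $\lambda'(\Tc)/\lambda(\Tc)<0$. We can therefore fix $D_0\ge\Dc$ so large that \eqref{eq:Q1} gives $\Q(\alpha)\ge B\|V^{1/2}\alpha\|_2^2$ at $T=\Tc(1+D_0B)$, for small $B$. The same bound holds for all larger $T$, since $\chi_T$ decreases with $T$. For these temperatures Proposition~\ref{prop:BCS}~(c) forces $V^{1/2}\alpha=0$ and $\alpha=MV\alpha=0$.

It remains to treat $T=\Tc(1-DB)$ with $-D_0\le D\le\Dc-C'B^{1/4}$. We use Proposition~\ref{prop:lower} with $\rho_0=0$ and $\eps=B^{1/4}$. Here $\|\alpha\|_2=B^{1/2}b$, so $\|\Psi\|_2\ge\frac12B^{1/2}b$ for small $B$. Dropping the quartic term and using $\Pi^2\ge2B$, we obtain
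\[
0\ge B^{-2}\Frel(\Gamma)\ge\Bigl(\frac{\Lambda_2}4(\Dc-D)-CB^{1/4}\Bigr)b^2 .
\]
If $C'$ is large, the bracket is positive. Then $b=0$, that is, $\alpha=0$.
\end{proof}

\end{document}
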